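\documentclass{amsart}
\usepackage{bm,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}[2]{\bm{\Sigma}^{#1}_{#2}}
\newcommand{\bP}[2]{\bm{\Pi}^{#1}_{#2}}
\newcommand{\bD}[2]{\bm{\Delta}^{#1}_{#2}}
\newcommand{\rca}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\aca}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\atr}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\lld}{\mathsf{LL}_{\bD{0}{1}}}
\newcommand{\lls}{\mathsf{LL}_{\bS{0}{1}}}
\newcommand{\hld}{\mathsf{HL}_{\bD{0}{1}}}
\newcommand{\hls}{\mathsf{HL}_{\bS{0}{1}}}
\newcommand{\hlp}{\mathsf{HL}_{\bP{0}{1}}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\emp}{\langle\rangle}

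\title{A Short Reversal of the Laver Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcone and Osso proved that the Hechler--Laver dichotomies for open, closed and clopen sets are equivalent to $\atr$. We give a simpler proof of the reversal, based on a parity coloring and a race between two trees. It uses only Laver trees and needs no induction beyond that of $\rca$. It therefore also shows that the open and clopen Laver Partition Theorems, whose exact strength had been left undetermined, are equivalent to $\atr$.
\end{abstract}

\maketitle

\section{Introduction}

A tree $T\subseteq\N^{<\N}$ is a \emph{Laver tree} if each $\sigma\in T$ has $\sigma\cat n\in T$ for infinitely many $n$. It is a \emph{Hechler tree} if each $\sigma\in T$ has $\sigma\cat n\in T$ for cofinitely many $n$. Apart from our convention that stems are empty, the former are the conditions of Laver's forcing \cite{Laver}. According to the Laver Partition Theorem, any Borel subset of Baire space contains or avoids the set $[T]$ of paths through some Laver tree $T$. Miller \cite[Theorem 3]{Miller} proved a sharper dichotomy: an analytic set contains the paths of a Laver tree or avoids those of a Hechler tree.

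Marcone and Osso \cite{MO} studied the simplest cases of these statements in reverse mathematics. We keep their names for them.

\begin{definition}
Each of the following principles is an assertion about all open sets $U\subseteq\N^\N$.
\begin{itemize}
\item $\lls$: some Laver tree $T$ satisfies $[T]\subseteq U$ or $[T]\cap U=\emptyset$.
\item $\hls$: some Hechler tree $T$ satisfies $[T]\subseteq U$, or some Laver tree $S$ satisfies $[S]\cap U=\emptyset$.
\item $\hlp$: some Laver tree $T$ satisfies $[T]\subseteq U$, or some Hechler tree $S$ satisfies $[S]\cap U=\emptyset$.
\end{itemize}
Restricting $\lls$ and $\hls$ to clopen sets gives $\lld$ and $\hld$.
\end{definition}

Hechler trees are Laver trees, so each of these five principles implies $\lld$.

Over $\rca$, the principles $\hld$, $\hls$ and $\hlp$ are equivalent to $\atr$ \cite[Theorem 1.8]{MO}. The reversal in \cite{MO} adapts the one for the clopen Ramsey theorem \cite[Lemma V.9.6]{Simpson}. It first obtains $\aca$ from Jockusch's coloring of triples. It then builds a clopen set which compares the behavior of finitely many pairs of trees on two consecutive segments of a real. Only one side of this set carries information. The other side is ruled out by Miller's observation that a Hechler tree contains all increasing sequences from some infinite set.

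That last step is not available for Laver trees. Accordingly, the lower bounds for $\lld$ and $\lls$ in \cite[Theorem 1.7]{MO} are weaker and require further arguments: $\lld$ implies $\aca$ and, in the presence of $\bS{1}{1}$-induction, $\lld$ implies $\bD{1}{1}$-$\mathsf{CA}_0$ and $\lls$ implies $\bS{1}{1}$-$\mathsf{AC}_0$.

\subsection{Main results}

We replace all these reversals by one short argument, which proves more.

\begin{theorem}\label{thm:main}
Over $\rca$, each of $\lld$, $\lls$, $\hld$, $\hls$ and $\hlp$ is equivalent to $\atr$.
\end{theorem}

This includes \cite[Theorem 1.8]{MO}. Since $\atr$ proves $\aca$, $\bD{1}{1}$-$\mathsf{CA}_0$ and $\bS{1}{1}$-$\mathsf{AC}_0$, it also includes \cite[Theorem 1.7]{MO}, with the induction hypothesis removed. We do not revisit the complexity bounds and the Weihrauch degrees studied in that paper.

The simplification comes from using a clopen set whose two sides are equally informative, so that neither has to be ruled out. Suppose that each coloring in a sequence admits at most one color for a homogeneous Laver tree. We run the first few colorings one after another and add the outcomes modulo $2$. A Laver tree homogeneous for the sum, of either color, reveals the color of every summand (Lemma \ref{lem:parity}). One application of this lemma gives $\aca$, and a second gives $\bS{1}{1}$-separation. The argument needs no Hechler trees, no Ramsey theory and no choice principle.

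Several ingredients are not new. The proof of the dichotomies in $\atr$ (Section \ref{sec:upper}) is the ranking and overspill argument of \cite[Theorems 3.1 and 3.2]{MO}, with ranks as in \cite{Miller}; we write it out once for both dichotomies. Separating analytic sets by a race between two trees goes back to Blackwell \cite{Blackwell}, and games of this kind are familiar from Steel's equivalence of clopen determinacy with $\atr$ (see \cite[Section V.8]{Simpson}). Treating a real as a bound on a path, and letting its first entry say how many problems to consider, are devices from \cite[Lemma V.9.6]{Simpson} and \cite[Lemma 4.4]{MO}. What we add is the parity lemma, together with the observation that it applies to races in which the two trees receive their bounds on alternate coordinates.

\section{Preliminaries}

All trees are subtrees of $\N^{<\N}$ and contain the empty string $\emp$. For $\tau\in T$ we put $T_\tau=\{\sigma:\tau\cat\sigma\in T\}$; this is a Laver tree whenever $T$ is. We write $f\le g$ for pointwise domination, and $f\oplus g$ for the sequence $f(0),g(0),f(1),g(1),\dots$.

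At any node of a Laver tree we can search for a successor above a prescribed bound. All paths through Laver trees used below are built by iterating this search, and so exist in $\rca$. In particular, every node lies on a path.

\subsection{Tools from second order arithmetic}

We use the following textbook facts, and no result of \cite{MO}.

\begin{proposition}[{\cite[Lemma III.1.3 and Theorem III.7.2]{Simpson}}]\label{prop:aca}
Over $\rca$, $\aca$ is equivalent to the existence of the range of every injection $\N\to\N$. Moreover, $\aca$ proves K\H{o}nig's Lemma: every infinite finitely branching tree has a path.
\end{proposition}

\begin{proposition}[{\cite[Theorem V.1.9]{Simpson}}]\label{prop:overspill}
For each $\bS{1}{1}$ formula $\varphi(X)$, $\aca$ proves that if $\varphi$ holds of every wellorder, then it also holds of some $X$ which is not a wellorder.
\end{proposition}

The last fact is the equivalence of $\atr$ with $\bS{1}{1}$-separation, written in Kleene normal form. It is also the starting point of the reversal in \cite{MO}.

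\begin{proposition}[{\cite[Lemma V.1.4 and Theorem V.5.1]{Simpson}}]\label{prop:sep}
Over $\aca$, $\atr$ is equivalent to the following statement. Let $(T^0_i,T^1_i)_{i\in\N}$ be pairs of trees such that, for each $i$, at most one of $T^0_i$ and $T^1_i$ has a path. Then there is $z\colon\N\to\{0,1\}$ such that $z(i)=e$ whenever $T^e_i$ has a path.
\end{proposition}

\subsection{Clopen sets as colorings}

A set of strings codes the open set of all $f$ extending one of its members. A clopen set is given by codes for two complementary open sets. We will produce such codes in the following form.

\begin{definition}
A \emph{coloring} consists of a prefix-free set $B$ of strings, called its \emph{blocks}, and a function $c\colon B\to\{0,1\}$, such that every $f\in\N^\N$ begins with a block. We write $c(f)$ for the color of that block.

A Laver tree $L$ is \emph{homogeneous for $c$ with color $e$} if every path through $L$, or equivalently every block in $L$, has color $e$. The coloring is \emph{unambiguous} if no two Laver trees are homogeneous for it with different colors.
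\end{definition}

The sets $c^{-1}(0)$ and $c^{-1}(1)$ code complementary open sets. Hence $\lld$ gives every coloring a homogeneous Laver tree.

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
$\atr$ proves $\hls$ and $\hlp$.
\end{theorem}

\begin{proof}
Let $U$ be open, and let $A$ be the set of strings extending some member of its code. Let $Q$ be one of the quantifiers $\forall^\infty$ and $\exists^\infty$, and let $Q'$ be the other. Call $T$ a \emph{$Q$-tree} if $Qn\,(\sigma\cat n\in T)$ for every $\sigma\in T$. It suffices to find a $Q$-tree $T$ with $[T]\subseteq U$ or a $Q'$-tree $S$ with $S\cap A=\emptyset$.

A \emph{hierarchy} along a linear order $X$ is a family $(R_x)_{x\in X}$ of sets of strings satisfying
\[
\sigma\in R_x\iff \sigma\in A\ \lor\ Qn\,\exists y<_Xx\,(\sigma\cat n\in R_y).
\]
By $\atr$, every wellorder carries a hierarchy.

Suppose first that some hierarchy along a wellorder has $\emp$ in one of its levels. The \emph{rank} of $\sigma$ is the least $x$ with $\sigma\in R_x$, if there is one. Let $T$ consist of the strings $\sigma$ such that, for every $k<|\sigma|$, either $\sigma\upto k\in A$, or $\sigma\upto k$ and $\sigma\upto(k+1)$ have ranks and the second is smaller. Every node of $T$ has a rank. A node in $A$ has all its successors in $T$, and a node outside $A$ has $Q$-many successors of smaller rank. So $T$ is a $Q$-tree. Along a path outside $U$ the ranks would decrease forever, so $[T]\subseteq U$.

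Otherwise, every wellorder satisfies the $\bS{1}{1}$ formula ``$X$ is a linear order carrying a hierarchy with $\emp$ in none of its levels''. By Proposition \ref{prop:overspill}, there is such a hierarchy along a linear order with a descending sequence $x_0>_Xx_1>_X\cdots$. Let
\[
S=\{\sigma:\forall k\le|\sigma|\ (\sigma\upto k\notin R_{x_k})\}.
\]
This tree contains $\emp$ and is disjoint from $A$. If $\sigma\in S$ has length $k$, then $\sigma\notin R_{x_k}$, and so $Q'n\,(\sigma\cat n\notin R_{x_{k+1}})$. Thus $S$ is a $Q'$-tree.
\end{proof}

\section{The reversal of the Laver partition theorem}

We begin by showing that one application of $\lld$ decides infinitely many unambiguous colorings.

\begin{lemma}\label{lem:parity}
$\rca+\lld$ proves the following. For every sequence $(c_i)_{i\in\N}$ of unambiguous colorings there is $z\colon\N\to\{0,1\}$ such that each $c_i$ has a homogeneous Laver tree with color $z(i)$.
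\end{lemma}

\begin{proof}
Define a coloring $c$ by
\[
c(\langle n\rangle\cat\sigma_0\cat\cdots\cat\sigma_n)=c_0(\sigma_0)+\dots+c_n(\sigma_n)\bmod 2,
\]
where $n\in\N$ and each $\sigma_i$ is a block of $c_i$. The $\sigma_i$ can be read off one at a time, so these strings decompose uniquely and form a decidable prefix-free set. By $\bS{0}{1}$-induction, every $f$ begins with one of them. Let $L$ be a Laver tree homogeneous for $c$.

Fix $n$ with $\langle n\rangle\in L$. For $k\le n+1$, a \emph{$k$-run} is a tuple $(\sigma_0,\dots,\sigma_{k-1})$, with $\sigma_i$ a block of $c_i$, whose \emph{node} $\langle n\rangle\cat\sigma_0\cat\cdots\cat\sigma_{k-1}$ lies in $L$. Its \emph{parity} is $\sum_{i<k}c_i(\sigma_i)\bmod 2$.

We claim that, for each $k\le n+1$, any two $k$-runs have the same parity. This is a $\bP{0}{1}$ property of $k$, so we may use downward induction. For $k=n+1$ it is the homogeneity of $L$. Suppose that all $(k+1)$-runs have parity $q$, and take a $k$-run with parity $p$ and node $\tau$. Every block of $c_k$ in $L_\tau$ extends this run to a $(k+1)$-run. Therefore
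\begin{equation}\label{eq:hom}
L_\tau\text{ is homogeneous for }c_k\text{ with color }q-p\bmod 2.
\end{equation}
Since $c_k$ is unambiguous, $p$ is the same for all $k$-runs. This proves the claim.

Given $i$, take the least $n\ge i$ with $\langle n\rangle\in L$, and search for an $(i+1)$-run $(\sigma_0,\dots,\sigma_i)$ for this $n$. The search halts, since any path through $L$ extending $\langle n\rangle$ supplies one. Put $z(i)=c_i(\sigma_i)$; the function $z$ exists by $\bD{0}{1}$-comprehension. If $\tau$ is the node of $(\sigma_0,\dots,\sigma_{i-1})$, then $L_\tau$ is homogeneous for $c_i$ by \eqref{eq:hom}. Its color is $z(i)$, because it contains $\sigma_i$.
\end{proof}

The first application needs only blocks of length one.

\begin{lemma}\label{lem:aca}
$\rca+\lld$ proves $\aca$.
\end{lemma}

\begin{proof}
Given an injection $h\colon\N\to\N$, let $c_i(\langle m\rangle)=1$ if $h(j)=i$ for some $j<m$, and let $c_i(\langle m\rangle)=0$ otherwise. A Laver tree contains $\langle m\rangle$ for arbitrarily large $m$. So, if it is homogeneous for $c_i$, its color is $1$ exactly when $i$ is a value of $h$. Hence each $c_i$ is unambiguous, and the function $z$ of Lemma \ref{lem:parity} is the characteristic function of the range of $h$. Now apply Proposition \ref{prop:aca}.
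\end{proof}

The second application is to races between trees.

\begin{theorem}\label{thm:reversal}
$\rca+\lld$ proves $\atr$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:aca} we may work in $\aca$. For a tree $T$ and $f\in\N^\N$, let $d(T,f)$ be the least $k$ such that no $\tau\in T$ of length $k$ satisfies $\tau(j)\le f(j)$ for all $j<k$. Put $d(T,f)=\infty$ if there is no such $k$. Then $f\le g$ implies $d(T,f)\le d(T,g)$. By K\H{o}nig's Lemma, $d(T,f)=\infty$ exactly when $T$ has a path dominated by $f$.

Let $(T^0_i,T^1_i)_{i\in\N}$ be as in Proposition \ref{prop:sep}, and define
\[
c_i(f\oplus g)=
\begin{cases}
1&\text{if }d(T^0_i,f)<d(T^1_i,g),\\
0&\text{otherwise.}
\end{cases}
\]
One of the two trees has no path, so $k=\min\{d(T^0_i,f),d(T^1_i,g)\}$ is finite. From the first $2k$ entries of $f\oplus g$ we can compute both $k$ and the color. Taking these initial segments as blocks makes $(c_i)_{i\in\N}$ a sequence of colorings.

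Each $c_i$ is unambiguous. Indeed, given Laver trees $L_0$ and $L_1$, we can build paths $f_0\oplus g_0\in[L_0]$ and $f_1\oplus g_1\in[L_1]$ with $f_0\le f_1$ and $g_1\le g_0$. At stage $j$ we choose, in this order, $f_0(j)$, then $f_1(j)\ge f_0(j)$, then $g_1(j)$, then $g_0(j)\ge g_1(j)$, staying in the respective trees. If $L_1$ is homogeneous with color $1$, then
\[
d(T^0_i,f_0)\le d(T^0_i,f_1)<d(T^1_i,g_1)\le d(T^1_i,g_0),
\]
so $L_0$ has a path of color $1$ and is not homogeneous with color $0$.

Let $z$ be given by Lemma \ref{lem:parity}, and suppose that $T^e_i$ has a path $h$. Every Laver tree has a path $f\oplus g$ with $h\le f$ and $h\le g$. On this path the value of $d$ for $T^e_i$ is $\infty$ and the value for $T^{1-e}_i$ is finite, so $c_i(f\oplus g)=e$. Hence $z(i)=e$, and $\atr$ follows by Proposition \ref{prop:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
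By Theorem \ref{thm:upper}, $\atr$ proves $\hls$ and $\hlp$, and hence also $\hld$, $\lls$ and $\lld$. Each of the five implies $\lld$, which implies $\atr$ by Theorem \ref{thm:reversal}.
\end{proof}

\begin{remark}
The increasing strings with entries in an infinite set form a Laver tree, so the clopen Ramsey theorem implies $\lld$, as noted in \cite[Lemma 1.1]{MO}. Theorem \ref{thm:reversal} therefore also reproves the classical reversal \cite[Lemma V.9.6]{Simpson}.
\end{remark}

\end{document}
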